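\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\lex}{\operatorname{lex}}
\newcommand{\FOP}{\textsf{FOP}}
\newcommand{\SAA}{\textsf{IOP--SAA}}
\newcommand{\assume}[2]{\par\medskip\noindent\textbf{#1.} #2\par\medskip}

\title{Optimal Rates for Inverse Optimization with Noisy Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
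We study the estimation of the parameters of a convex program from $n$ noisy measurements of its solutions. Aswani, Shen and Siddiq proved consistency of an NP-hard least squares estimator and, under stronger conditions, of a kernel-based algorithm, and they left convergence rates open. For known constraints and objectives that are affine in the parameters, we give a one-pass estimator whose consistency requires no strict convexity, no smoothness and no density for the inputs. The noise need only be centered with finite variance. If the objective grows with exponent $\kappa\ge2$ away from its minimizer, the prediction error is $O(n^{-1/\kappa})$. This bound is dimension-free and within an absolute constant of the minimax risk. We then prove that, unless $\mathrm{NP}=\mathrm{RP}$, no polynomial-time estimator improves the exponent $1/\kappa$, even at the price of polynomial factors in the dimension, although least squares attains the rate $1/n$ on the hard instances. Under a standard cryptographic assumption the same holds for all polynomial-time predictors. Finally, for general convex programs, we show that risk consistency is attainable without strict convexity when the inputs have a density, and unattainable by any estimator for arbitrary inputs.
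\end{abstract}

\section{Introduction}

Records of purchases, routes or thermostat settings can be read as solutions of optimization problems with unknown objectives. Inverse optimization tries to recover these objectives so that later decisions can be predicted. The records are rarely exact, and Aswani et al.\ (2018) showed that methods which substitute them into optimality conditions can converge to the wrong parameters. They proposed to minimize the squared distance between the records and the solution sets of the model. That estimator is consistent, but computing it is NP-hard. This paper determines how much accuracy has to be given up in exchange for polynomial running time.

\subsection{Overview}

Aswani et al.\ (2018) prove three consistency theorems for least squares. Their Theorem~2 concerns a relaxed risk with a fixed optimality tolerance. Their Theorem~3 concerns the actual risk and assumes strict convexity. Their Theorem~4 recovers the true parameter and assumes that the solution is almost surely unique for every parameter value. For objectives that are affine in the parameters, their Theorem~7 shows consistency of a polynomial-time method that first denoises the data with a kernel smoother. It needs a smooth and strictly convex objective, sub-exponential noise, and inputs with a smooth density bounded away from zero. Its denoising step has the guarantee $n^{-1/(18m)}$ for inputs in $\R^m$, and the rates of the estimators are posed as an open problem.

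Section~\ref{sec:model} sets up the model and examines which of these hypotheses are needed when computation is not a concern. Section~\ref{sec:upper} presents our estimator and its error bounds. Section~\ref{sec:lower} proves that the bounds are optimal, first statistically and then computationally.

\subsection{Literature Review}

Chan et al.\ (2025) survey the field. We begin with exact observations. B\"armann et al.\ (2017) applied online gradient descent to linear objectives, and sharper bounds for that setting are given by Fatemi et al.\ (2026) and Gupta et al.\ (2026), among others. Sakaue (2026) allows feasible but suboptimal observations. The closest work to our algorithm is that of Chen and K{\i}l{\i}n\c{c}-Karzan (2021). They treat objectives that are affine in the parameters and nonlinear in the decision, and they bound the prediction error under strong convexity. Their update evaluates the nonlinear features at the observed decision, and they point out that their guarantees do not carry over to noisy observations.

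In the noisy setting, the estimators of Keshavarz et al.\ (2011) and Bertsimas et al.\ (2015) are inconsistent (Aswani et al.\ 2018). Mohajerin Esfahani et al.\ (2018) give distributionally robust guarantees for the suboptimality of the observations, and Aswani (2019) proves consistency for noisy approximate solutions. Dong et al.\ (2018) obtain $O(\sqrt n)$ regret for the prediction loss under conditions that make this loss convex, using mixed-integer subproblems. Li et al.\ (2025) analyze a Fenchel--Young loss for objectives that are linear in the decision. Their bounds on the prediction error contain a regularization error.

Our update evaluates the derivatives of the features at the \emph{predicted} decision. For objectives that are linear in the decision it reduces to the update of B\"armann et al.\ (2017). For generalized linear models it reduces to the updates of Kakade et al.\ (2011) and Juditsky and Nemirovski (2019). Removing bias by using the output of the model as a regressor is an old idea in system identification (Landau 1976). The step sizes are those of McMahan and Streeter (2010) and Duchi et al.\ (2011).

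The closest lower bound is due to Diakonikolas et al.\ (2023). For margin halfspaces with label noise, a special case of our model, they prove a quadratic gap in sample size for statistical query algorithms and low-degree tests. Our lower bounds cover all polynomial-time algorithms and all growth exponents. For other problems, gaps based on worst-case complexity were proved by Zhang et al.\ (2014) and Blanc et al.\ (2025). We borrow the idea of hiding a witness in a weak part of the signal from Decatur et al.\ (1999), and the use of cryptography against arbitrary predictors from Kearns and Valiant (1994).

\subsection{Contributions}

Our main contribution is the optimal rate for correctly specified problems with known constraints and objectives affine in the parameters. Theorem~\ref{thm:main} gives finite-sample bounds for an estimator that solves one forward problem per observation and needs no tuning. It removes the smoothness, strict convexity, density, tail and uniqueness conditions from Theorem~7 of Aswani et al.\ (2018). Theorem~\ref{thm:minimax} shows that the bounds are minimax optimal up to absolute constants when the dimension is unrestricted. Theorem~\ref{thm:hard} shows that, under standard complexity assumptions, their exponent is the best possible in polynomial time, even if the bound may depend polynomially on the dimension. For strongly convex problems this exponent is $1/2$.

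Our second contribution concerns the general model. Theorem~\ref{thm:risk} shows that risk consistency is attainable without strict convexity or relaxation when the inputs have a density, and is unattainable for arbitrary inputs. Theorem~\ref{thm:ident} shows that identifiability alone suffices for recovering the parameter.

\subsection{Notation}

We write $\|\cdot\|$ for the Euclidean norm and the associated operator norm, $\Pi_{\cC}$ for projection onto a closed convex set $\cC$, and $[n]=\{1,\dots,n\}$. For a vector $z$, the vector of absolute values is $|z|$, and $\mathbf 1$ is the vector of ones.

\section{Challenges with Noisy Inverse Optimization}\label{sec:model}

This section states the forward and inverse problems, and then studies consistency with no structural assumption on the forward problem.

\subsection{Model for Forward Problem}

For an input $u$ in a closed set $\cU\subseteq\R^m$ and a parameter $\theta\in\Theta\subseteq\R^p$, the forward problem is
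\begin{equation}
\min_{x\in\R^d}\{f(x,u,\theta)\mid g(x,u,\theta)\le0\}.\tag{\FOP}
\end{equation}
Its feasible set, solution set and value are $\Phi(u,\theta)$, $\cS(u,\theta)$ and $V(u,\theta)$. We keep the labels of Aswani et al.\ (2018) for the following conditions.

\assume{A1}{The functions $f$ and $g$ are finite and continuous, and they are convex in $x$ for each $u\in\cU$ and $\theta\in\Theta$.}
\assume{A2}{The set $\Theta$ is convex.}
\assume{R1}{The sets $\Phi(u,\theta)$ are nonempty and lie in a ball $\{\|x\|\le M\}$.}

Our \textbf{R1} omits their requirement of a strictly feasible point. Under \textbf{A1} and \textbf{R1}, each $\cS(u,\theta)$ is nonempty, compact and convex. Also $V$ is lower semicontinuous, so the graph of $\cS$ is Borel. A Borel set with nonempty compact sections defines a Borel map into the compact sets with the Hausdorff metric $d_H$, and it admits a Borel selection (Kechris 1995, Theorem~28.8).

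\subsection{Model for Inverse Optimization Problem}

We observe independent copies $(u_i,y_i)$, $i\in[n]$, of a random pair $(u,y)\in\cU\times\R^d$. The risk and the empirical risk are
\[
Q(\theta)=\E\,\dist(y,\cS(u,\theta))^2,\qquad Q_n(\theta)=\frac1n\sum_{i=1}^n\dist(y_i,\cS(u_i,\theta))^2 .
\]
The least squares estimator \SAA{} minimizes $Q_n$ over $\Theta$. An estimator $\hat\theta_n\in\Theta$ is \emph{risk consistent} if $Q(\hat\theta_n)\to\inf_\Theta Q$ in probability.

\assume{R2}{The set $\Theta$ is compact and $\E\|y\|^2<\infty$.}

Let $\xi(u)=\E[y\mid u]$ and $\sigma^2=\E\|y-\xi(u)\|^2$. The next condition says that the model is well specified.

\assume{WS}{There is $\theta_0\in\Theta$ such that $\xi(u)\in\cS(u,\theta_0)$ almost surely.}

An estimator is \emph{estimation consistent} if $\hat\theta_n\to\theta_0$ in probability. Some of our results use a separation condition.

\assume{ID}{For each $\theta\in\Theta\setminus\{\theta_0\}$, the sets $\cS(u,\theta)$ and $\cS(u,\theta_0)$ are disjoint with positive probability.}

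The condition \textbf{IC} of Aswani et al.\ (2018) has three parts: (i) $y$ is a solution for $\theta_0$ plus independent centered noise, (ii) \textbf{ID} holds, and (iii) for every $\theta$ the set $\cS(u,\theta)$ is almost surely a singleton. Part (i) implies \textbf{WS}, which also allows the noise to depend on $u$. None of our positive results assumes part (iii).

\subsection{Statistical Consistency in the General Model}

Aswani et al.\ (2018) remark that discontinuity of $Q$ prevents risk consistency in general. The next result shows that the answer depends on the law of the inputs.

\begin{theorem}\label{thm:risk}
\begin{enumerate}
\item[(a)] Suppose \textbf{A1}, \textbf{R1}, \textbf{R2} hold, and let $\lambda$ be a nonzero $\sigma$-finite Borel measure on $\cU$. There are points $t_1,t_2,\ldots\in\Theta$, depending only on \FOP, $\Theta$ and $\lambda$, such that the minimizer of $Q_n$ over $\{t_k:k\le\sqrt n\}$ is risk consistent whenever $u$ has a density with respect to $\lambda$.
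\item[(b)] There is a linear program with $C^\infty$ coefficients and $d=m=p=1$ that has the following property. For every sequence of estimators, there is a distribution for which \textbf{A1}, \textbf{A2}, \textbf{R1}, \textbf{R2}, \textbf{WS} hold, $\min_\Theta Q=0$, and $Q(\hat\theta_n)=1$ almost surely for all $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) We may replace $\lambda$ by an equivalent probability measure. The Borel maps from $\cU$ to the nonempty compact subsets of the ball of radius $M$ form a separable space under the pseudometric $\int d_H\,d\lambda$. Hence so do the maps $\cS(\cdot,\theta)$, $\theta\in\Theta$. Choose $(t_k)$ so that the maps $\cS(\cdot,t_k)$ are dense among them. For each $\theta$, some sequence of these maps converges to $\cS(\cdot,\theta)$ $\lambda$-almost everywhere. Dominated convergence then gives $\inf_kQ(t_k)=\inf_\Theta Q$.

Subtracting $\|y\|^2$ from the loss does not change the minimizers, and it leaves a function bounded in absolute value by $H=2M\|y\|+M^2$. The largest of the $\lfloor\sqrt n\rfloor$ deviations between empirical and true means therefore has second moment at most $\E H^2/\sqrt n$. So
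\[
\E Q(\hat\theta_n)\le\min_{k\le\sqrt n}Q(t_k)+2(\E H^2)^{1/2}n^{-1/4}\longrightarrow\inf\nolimits_\Theta Q .
\]

(b) Let $\cK$ be the set of numbers $\sum_{j\ge1}\epsilon_j10^{-j}$ with $\epsilon_j\in\{0,1\}$, and let $\nu$ be their law when the digits are fair coins. Choose a $C^\infty$ function $\chi\ge0$ whose zero set is the closed set $\cK$. Take $\cU=\Theta=[0,1]$ and the forward problem $\min\{\chi(u-\theta)x\mid0\le x\le1\}$. Its solution set is $[0,1]$ if $u-\theta\in\cK$, and $\{0\}$ otherwise. For $\theta_0\in\cK$, let $y=1$ and $u=\theta_0+\zeta$ with $\zeta\sim\nu$. Then $Q(\theta)=1-\nu(\cK+\theta-\theta_0)$, and $Q(\theta_0)=0$.

We use the fact that $\sum_jc_j10^{-j}=0$ with integers $|c_j|\le2$ forces all $c_j=0$. Suppose $\nu(\cK+t)>0$. Then $t=\sum_jc_j10^{-j}$ with $c_j\in\{-1,0,1\}$, and the event $\zeta-t\in\cK$ determines the $j$th digit of $\zeta$ whenever $c_j\neq0$. So only finitely many $c_j$ are nonzero. Thus there is a countable set $T$ such that $Q(\theta)=1$ unless $\theta-\theta_0\in T$.

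Now draw $\theta_0$ from $\nu$. The $j$th digit of $u_i$ is the sum of the $j$th digits of $\theta_0$ and $\zeta_i$, and different positions $j$ are independent. With probability $2^{-n}$, all of $u_1,\dots,u_n$ have digit $1$ in position $j$. Almost surely this happens for infinitely many $j$. Given the data, the digits of $\theta_0$ in those positions are independent fair coins. The conditional law of $\theta_0$ therefore has no atoms, and $\Prob(\hat\theta_n-\theta_0\in T)=0$. By Fubini's theorem, $\nu$-almost every $\theta_0$ has the stated property for all $n$ at once.
\end{proof}

The sequence in part (a) is obtained nonconstructively. Another route to risk consistency is to restrict the forward problem. If $f$ and $g$ are definable in an o-minimal structure, the subgraphs of the losses have finite VC dimension (Laskowski 1992) and the usual uniform laws apply; see Nguyen et al.\ (2026) for this approach to sample average approximation. Part (b) shows that smoothness cannot replace definability.

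The true parameter can be recovered whenever the distribution of the data determines it.

\begin{theorem}\label{thm:ident}
Suppose \textbf{A1}, \textbf{R1}, \textbf{R2}, \textbf{WS} hold, and that each $\Phi(u,\theta)$ contains a point with $g<0$. Let $\Theta_0=\{\theta\in\Theta:\xi(u)\in\cS(u,\theta)\text{ almost surely}\}$. There is an estimator, not depending on the distribution, such that $\dist(\hat\theta_n,\Theta_0)\to0$ in probability.
\end{theorem}

The proof, given in the Appendix, combines the denoising idea of Aswani et al.\ (2018) with Stone's theorem. It yields estimation consistency whenever $\Theta_0=\{\theta_0\}$. This condition is weaker than \textbf{ID}, and it is necessary because all points of $\Theta_0$ explain the same distribution.

\section{Consistent Estimation in One Pass}\label{sec:upper}

The estimators above come with no rate and no bound on running time. To obtain both, we adopt the structural assumption of the kernel method of Aswani et al.\ (2018).

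\assume{A3}{The function $g$ does not depend on $\theta$, and $f(x,u,\theta)=f_0(x,u)+\sum_{j=1}^p\theta_jf_j(x,u)$.}

We now write $\Phi(u)$ for the feasible set. The individual features $f_j$ need not be convex. Remark~\ref{rem:needed} shows that neither half of \textbf{A3} can be dropped.

\subsection{Linearization at the Predicted Decision}

\begin{lemma}\label{lem:lin}
Suppose \textbf{A1}--\textbf{A3}, \textbf{R1}, \textbf{R2} hold. For every $u\in\cU$, $\theta\in\Theta$ and $x\in\cS(u,\theta)$, there are $s\in\R^d$ and $J\in\R^{p\times d}$ such that
\begin{equation}\label{eq:lin}
s^\top(z-x)\ge0\ \ \text{for all }z\in\Phi(u),\qquad s+J^\top(\theta'-\theta)\in\partial_xf(x,u,\theta')\ \ \text{for all }\theta'\in\Theta .
\end{equation}
The triple $(x,s,J)$ can be chosen as a Borel function of $(u,\theta)$, with $\|J\|$ bounded by a continuous function of $u$.
\end{lemma}

If the features are differentiable, then \eqref{eq:lin} holds with $s=\nabla_xf(x,u,\theta)$ and with $J$ the Jacobian of $(f_1,\dots,f_p)$ at $x$. The general case is proved in the Appendix.

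Fix any Borel choice $x(u,\theta)$, $J(u,\theta)$ satisfying \eqref{eq:lin}. Ties in \FOP{} may be broken arbitrarily. Let $R$, $G$ and $D$ be positive constants with
\[
\operatorname{diam}\Theta\le R,\qquad\|J(u,\theta)\|\le G,\qquad\operatorname{diam}\Phi(u)\le D\qquad\text{for all }u,\theta .
\]
By Lemma~\ref{lem:lin}, a finite $G$ is available when $\cU$ is compact. In general it can be arranged by dividing $f$ by a positive continuous function of $u$, which changes no solution set.

\begin{proposition}\label{prop:key}
Suppose \textbf{A1}--\textbf{A3}, \textbf{R1}, \textbf{R2} hold. Let $\theta,\theta_0\in\Theta$, $x=x(u,\theta)$ and $J=J(u,\theta)$. Then for every $z\in\Phi(u)$,
\begin{equation}\label{eq:key}
f(x,u,\theta_0)-f(z,u,\theta_0)\le(\theta-\theta_0)^\top J(z-x).
\end{equation}
\end{proposition}

\begin{proof}
The two parts of \eqref{eq:lin} give
\[
f(z,u,\theta_0)-f(x,u,\theta_0)\ge\big(s+J^\top(\theta_0-\theta)\big)^\top(z-x)\ge(\theta_0-\theta)^\top J(z-x).\qedhere
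\]
\end{proof}

The right side of \eqref{eq:key} is affine in $z$. Its value at the unobserved point $z=\xi(u)$ is therefore estimated without bias by substituting $y$, even if $y$ is infeasible. For the feature $x^2$, for instance, we use $2x(y-x)$, which has conditional mean zero when $x=\xi(u)$. The feature difference $y^2-x^2$ has conditional mean $\operatorname{Var}(y\mid u)$ at the same point.

\subsection{One-Pass Algorithm}

\medskip
\noindent\fbox{\begin{minipage}{0.97\textwidth}
\textbf{Algorithm 1.} Choose any $\theta_1\in\Theta$ and set $W_0=0$. For $t=1,\dots,n$:
\begin{enumerate}
\item Solve \FOP{} to obtain $x_t=x(u_t,\theta_t)$ and $J_t=J(u_t,\theta_t)$.
\item Set $v_t=J_t(y_t-x_t)$ and $W_t=W_{t-1}+\|v_t\|^2$.
\item Set $\theta_{t+1}=\Pi_\Theta(\theta_t-\eta_tv_t)$ with $\eta_t=R/\sqrt{2W_t}$. (If $W_t=0$, set $\theta_{t+1}=\theta_t$.)
\end{enumerate}
Return $\hat\theta_n=\theta_\tau$, where $\tau$ is uniform on $[n]$ and independent of the data.
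\end{minipage}}
\medskip

Each observation costs one forward solve (including $J_t$), one matrix--vector product and one projection. The only constant that the algorithm uses is $R$.

\subsection{Statistical Consistency and Rates}

We measure a parameter by the suboptimality and by the prediction error of its decisions:
\[
\Delta(\theta)=\E\big[f(x(u,\theta),u,\theta_0)-V(u,\theta_0)\big],\qquad\cE(\theta)=\E\|x(u,\theta)-\xi(u)\|^2 .
\]
We have $Q(\theta)\le\sigma^2+\cE(\theta)$, with equality if $\cS(u,\theta)$ is almost surely a singleton. In particular, under \textbf{IC} the prediction error equals the excess risk $Q(\theta)-\min_\Theta Q$. To obtain a rate for $\cE$ we use a growth condition, which is imposed at $\theta_0$ only.

\assume{GC}{There are $\mu>0$ and $\kappa\ge2$ such that, almost surely, $f(x,u,\theta_0)-V(u,\theta_0)\ge\mu\|x-\xi(u)\|^\kappa$ for all $x\in\Phi(u)$.}

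Under \textbf{WS}, uniform strong convexity gives \textbf{GC} with $\kappa=2$. So does growth with an exponent below $2$, because the feasible sets are bounded. With $A=RG/\mu$, define
\[
\varphi_n=RG\min\Big\{D,\frac{\max\{\sigma,D\}}{\sqrt n}\Big\},\qquad
\psi_n=\min\Big\{A^{\frac2{\kappa-1}},\ \max\Big\{\Big(\frac{A\sigma}{\sqrt n}\Big)^{\frac2\kappa},\Big(\frac A{\sqrt n}\Big)^{\frac2{\kappa-1}}\Big\}\Big\}.
\]

\begin{theorem}\label{thm:main}
Suppose \textbf{A1}--\textbf{A3}, \textbf{R1}, \textbf{R2}, \textbf{WS} hold, and let $\hat\theta_n$ be computed by Algorithm~1. Then:
\begin{enumerate}
\item[(a)] $\E\Delta(\hat\theta_n)\le2\varphi_n$ for all $n$.
\item[(b)] If \textbf{GC} holds, then $\E\cE(\hat\theta_n)\le4\psi_n$ for all $n$.
\item[(c)] If $\cS(u,\theta_0)$ is almost surely a singleton, then $\E\cE(\hat\theta_n)\to0$.
\item[(d)] If \textbf{ID} holds, then $\hat\theta_n\to\theta_0$ in probability.
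\end{enumerate}
\end{theorem}

\begin{proof}
We start with the standard pathwise bound for these step sizes. Rounds with $W_t=0$ have $v_t=0$. In the other rounds, nonexpansiveness of the projection gives
\begin{equation}\label{eq:step}
v_t^\top(\theta_t-\theta_0)\le\frac{\|\theta_t-\theta_0\|^2-\|\theta_{t+1}-\theta_0\|^2}{2\eta_t}+\frac{\eta_t}2\|v_t\|^2 .
\end{equation}
Since $\eta_t$ is nonincreasing and all distances are at most $R$, the first terms sum to at most $R^2/(2\eta_n)=R\sqrt{W_n/2}$. Since $\|v_t\|^2/\sqrt{W_t}\le2(\sqrt{W_t}-\sqrt{W_{t-1}})$, the second terms also sum to at most $R\sqrt{W_n/2}$. Hence
\begin{equation}\label{eq:path}
\sum_{t=1}^nv_t^\top(\theta_t-\theta_0)\le R\sqrt{2W_n}.
\end{equation}

The iterate $\theta_t$ is independent of $(u_t,y_t)$, while $x_t$ and $J_t$ are functions of $(u_t,\theta_t)$. Conditioning on $(u_t,\theta_t)$ and applying \eqref{eq:key} with $z=\xi(u_t)$, we obtain
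\begin{equation}\label{eq:cond}
\E\big[v_t^\top(\theta_t-\theta_0)\big]\ge\E\Delta(\theta_t),\qquad\E\|v_t\|^2\le G^2\big(\sigma^2+\E\cE(\theta_t)\big).
\end{equation}
Write $e=\E\cE(\hat\theta_n)=\frac1n\sum_t\E\cE(\theta_t)$. Taking expectations in \eqref{eq:path} and using Jensen's inequality gives
\begin{equation}\label{eq:master}
\E\Delta(\hat\theta_n)\le RG\sqrt{\frac{2(\sigma^2+e)}n}\le\frac{2RG\max\{\sigma,\sqrt e\}}{\sqrt n}.
\end{equation}

(a) Use $e\le D^2$ in \eqref{eq:master}. Also, \eqref{eq:key} gives $\Delta(\theta)\le RGD$ for every $\theta$.

(b) By \textbf{GC} and Jensen's inequality, $\mu e^{\kappa/2}\le\E\Delta(\hat\theta_n)$. If $e\le\sigma^2$, then \eqref{eq:master} gives $e\le(2A\sigma/\sqrt n)^{2/\kappa}$. Otherwise it gives $e\le(2A/\sqrt n)^{2/(\kappa-1)}$. Finally, \textbf{GC} and \eqref{eq:key} give $\mu\|x-\xi(u)\|^\kappa\le RG\|x-\xi(u)\|$ for $x=x(u,\theta)$, so $e\le A^{2/(\kappa-1)}$. Since $\kappa\ge2$, these bounds imply $e\le4\psi_n$.

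(c) Fix $\epsilon>0$. Let $\omega(u)$ be the infimum of $f(x,u,\theta_0)-V(u,\theta_0)$ over those $x\in\Phi(u)$ with $\|x-\xi(u)\|\ge\epsilon$. By compactness and uniqueness, $\omega(u)>0$ almost surely. For a fresh input $u$ and any $r>0$, Markov's inequality gives
\[
\Prob\big(\|x(u,\hat\theta_n)-\xi(u)\|\ge\epsilon\big)\le\Prob(\omega(u)\le r)+2\varphi_n/r .
\]
Let $n\to\infty$ and then $r\to0$. The claim follows because $\|x(u,\hat\theta_n)-\xi(u)\|\le D$.

(d) Define
\[
\Delta_*(\theta)=\E\min_{x\in\cS(u,\theta)}\big[f(x,u,\theta_0)-V(u,\theta_0)\big]\le\Delta(\theta).
\]
The compact set $\Phi(u)$ does not depend on $\theta$, so $\cS(u,\cdot)$ has a closed graph and the integrand is lower semicontinuous in $\theta$. By Fatou's lemma, so is $\Delta_*$. By \textbf{ID}, $\Delta_*(\theta)>0$ for $\theta\ne\theta_0$. Thus $\Delta_*\ge c_\epsilon>0$ on the compact set $\{\theta\in\Theta:\|\theta-\theta_0\|\ge\epsilon\}$, and $\Prob(\|\hat\theta_n-\theta_0\|\ge\epsilon)\le2\varphi_n/c_\epsilon$.
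\end{proof}

None of the dimensions $d$, $m$, $p$ appears explicitly in these bounds, and one run of the algorithm attains them for all $\sigma$, $\mu$ and $\kappa$. For $\kappa=2$ the prediction error is at most $4\max\{A\sigma/\sqrt n,\,A^2/n\}$. If a deterministic output is preferred, then by convexity the average of the decisions $x(u,\theta_t)$ satisfies (a)--(c), and the average of the $\theta_t$ satisfies (d).

\begin{remark}\label{rem:bits}
The algorithm tolerates rounding. Suppose $\theta_{t+1}$ is any point of $\Theta$ within $R/n$ of the exact update. Then $\|\theta_{t+1}-\theta_0\|^2$ grows by at most $2R^2/n$, so the right side of \eqref{eq:step} grows by at most $R\sqrt{2W_t}/n$. This at most doubles \eqref{eq:path} and \eqref{eq:master}. Convex quadratic programs can be solved exactly in polynomial time (Kozlov et al.\ 1980). For such forward problems with rational data and a box $\Theta$, the algorithm therefore runs in polynomial time in the bit model.
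\end{remark}

When identifiability holds in a quantitative form, the same update estimates $\theta_0$ at the parametric rate.

\begin{proposition}\label{prop:fast}
Under the hypotheses of Theorem~\ref{thm:main}, suppose that $\Delta(\theta)\ge\beta\|\theta-\theta_0\|^2$ on $\Theta$ for some $\beta>0$. With the step sizes $\eta_t=1/(\beta t)$, we have $\E\|\theta_{n+1}-\theta_0\|^2\le G^2(\sigma^2+D^2)/(\beta^2n)$.
\end{proposition}

\begin{proof}
Let $e_t=\E\|\theta_t-\theta_0\|^2$ and $B=G^2(\sigma^2+D^2)/\beta^2$. By \eqref{eq:step} and \eqref{eq:cond}, $e_{t+1}\le(1-2/t)e_t+B/t^2$. Hence $e_2\le B$, and induction gives $e_{t+1}\le B/t$.
\end{proof}

\section{Optimality of the Rates}\label{sec:lower}

A \emph{predictor} is any rule that maps the data and a new input $u$ to a decision $\hat x(u)$. Its suboptimality and prediction error are defined as above, with $\hat x(u)$ in place of $x(u,\theta)$. Every estimator defines a predictor.

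\subsection{Minimax Lower Bound}

\begin{theorem}\label{thm:minimax}
Fix $n\ge1$, $R,G>0$ and $\sigma\ge0$.
\begin{enumerate}
\item[(a)] For each $D>0$, there is a linear program satisfying \textbf{A1}--\textbf{A3} with constants $R,G,D$ on which every feasible predictor has expected suboptimality at least $\varphi_n/64$, for some distribution that satisfies \textbf{WS} with noise level $\sigma$.
\item[(b)] For each $\mu>0$ and $\kappa\ge2$, there is a linear program satisfying \textbf{A1}--\textbf{A3} with constants $R,G$ on which every predictor has expected prediction error at least $\psi_n/576$, for some distribution that satisfies \textbf{WS} and \textbf{GC} with noise level $\sigma$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use Assouad's method. Let $D>0$ and let $k$ be a positive integer with
\begin{equation}\label{eq:k}
k\ge n\min\{1,D^2/\sigma^2\},
\end{equation}
where $D^2/0=\infty$. Take $p=2k$, $r=R/(2\sqrt{2k})$ and $\Theta=[-r,r]^p$. Let $u$ be uniform on the standard basis of $\R^p$, and let \FOP{} be $\min\{-G\,\theta^\top u\,x\mid|x|\le D/2\}$. For $\theta_0\in\{-r,r\}^p$, the solution is $\xi(u)=(D/2)\operatorname{sign}(\theta_0^\top u)$, and a feasible $x$ has suboptimality $Gr|x-\xi(u)|$. Let the noise be Gaussian with variance $\sigma^2$.

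Consider two values of $\theta_0$ that differ in one coordinate. The Hellinger affinity between the laws of one observation is
\[
1-\frac{1-\exp(-D^2/(8\sigma^2))}{2k}\ge1-\frac1{2n}.
\]
For $n$ observations it is thus at least $1/2$. By Le Cam's inequality (Tsybakov 2009, Lemma~2.3), the minimum of the two sample densities has integral at least half the squared affinity, hence at least $1/8$. Every real $a$ satisfies $|a-D/2|+|a+D/2|\ge D$ and $(a-D/2)^2+(a+D/2)^2\ge D^2/2$. Averaging over the coordinates and over a uniform $\theta_0\in\{-r,r\}^p$, every predictor has
\begin{equation}\label{eq:assouad}
\E|\hat x(u)-\xi(u)|\ge D/16,\qquad\E|\hat x(u)-\xi(u)|^2\ge D^2/32 .
\end{equation}

(a) Take the least $k$ satisfying \eqref{eq:k}, so that $k\le2\max\{1,n\min\{1,D^2/\sigma^2\}\}$. The suboptimality is at least $GrD/16=RGD/(32\sqrt{2k})\ge\varphi_n/64$.

(b) Put $t_j=(A/\sqrt j)^{1/(\kappa-1)}$. Let $k$ be the least positive integer with $k\ge n\min\{1,t_k^2/\sigma^2\}$, and let $D=t_k/3$. Then \eqref{eq:k} holds. So does \textbf{GC}, because $\mu D^{\kappa-1}\le RG/(3\sqrt k)\le Gr$. By \eqref{eq:assouad} the prediction error is at least $t_k^2/288$, and it remains to show $t_k^2\ge\psi_n/2$.

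This is clear if $k=1$. Otherwise $j=k-1$ satisfies $j<n$ and $\sigma\sqrt j<t_j\sqrt n$. The first inequality gives $t_j^2\ge(A/\sqrt n)^{2/(\kappa-1)}$. The second gives $t_j^\kappa=At_j/\sqrt j\ge A\sigma/\sqrt n$. Hence $t_j^2\ge\psi_n$, and $t_k^2\ge t_j^2/2$.
\end{proof}

Theorems~\ref{thm:main} and~\ref{thm:minimax} determine both minimax risks up to absolute constants, for all values of $n$ and of the problem constants.

\subsection{Hardness of Faster Rates}

The instances in Theorem~\ref{thm:minimax} have a dimension that grows with $n$. This leaves room for an efficient estimator with a bound such as $\mathrm{poly}(p,d)/n$, which is the type of bound one expects from least squares. We now rule this out.

Let $\cQ$ be the following class of quadratic programs with rational data. The objective is $\frac\gamma2\|x\|^2-\theta^\top Bx$ with $\gamma>0$, the set $\Theta$ is a box, and $\cU=\{0,1\}^m$. The set $\Phi(u)$ is nonempty and bounded, and it is described by linear inequalities in $x$, $u$ and possibly auxiliary variables. For an instance and a distribution satisfying \textbf{WS} and \textbf{GC}, let
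\[
\Lambda=(\text{encoding length of the instance})+R+G+\sigma+1/\mu .
\]
By Theorem~\ref{thm:main} and Remark~\ref{rem:bits}, Algorithm~1 runs in polynomial time on $\cQ$ and has expected prediction error $O(\Lambda^6n^{-1/\kappa})$.

Fix a rational $\kappa\ge2$. Call a randomized polynomial-time estimator or predictor \emph{fast} if there are constants $C,c>0$ such that its expected prediction error is at most $\Lambda^Cn^{-1/\kappa-c}$, for all $n$, all instances in $\cQ$, and all distributions satisfying \textbf{WS} and \textbf{GC} with exponent $\kappa$.

\begin{theorem}\label{thm:hard}
Let $\kappa\ge2$ be rational.
\begin{enumerate}
\item[(a)] If there is a fast estimator $\hat\theta_n\in\Theta$, then $\mathrm{NP}=\mathrm{RP}$. This holds even if it is fast only on instances that have no input $u$, have bounded noise and satisfy \textbf{IC}. On such instances \SAA{} has expected prediction error at most $4\sigma^2/n$.
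\item[(b)] If there is a fast predictor, then no pseudorandom function is computable by polynomial-size Boolean formulas that can be constructed in polynomial time.
\end{enumerate}
\end{theorem}

Pseudorandom functions of this kind exist under the decisional Diffie--Hellman assumption (Naor and Reingold 2004). In both reductions the decision has two blocks, $x=(a,b)$. The block $a$ stores a witness on a scale $\delta$ that is too small to be seen in $n$ observations. The block $b$ has the larger scale $\delta^{1/\kappa}$, and predicting it requires solving a hard problem.

\begin{proof}
\emph{Common construction.} Let $N$ be the number of Boolean variables in the problem to be solved, which we may assume is large. For an integer constant $K\ge1$ chosen below, put
\[
\rho=N^{-K},\qquad\delta=1/\lfloor\rho^{-\kappa}\rfloor,\qquad\gamma=\delta/\rho^2,\qquad n=\lfloor1/(50N\delta^2)\rfloor .
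\]
Then $\rho^\kappa\le\delta\le\min\{\rho^2,2\rho^\kappa\}$ and $\gamma\ge\rho^{\kappa-2}$. For large $N$ we also have $\rho^{-2\kappa}/(400N)\le n\le\rho^{-2\kappa}$, so $n$ is polynomial in $N$.

In both reductions $a\in\R^N$ and $\operatorname{diam}\Phi(u)\le3\rho\sqrt N$. The true solution is $\xi(u)=(\delta z_0,b_0(u))$ with $z_0\in[-1,1]^N$. By strong convexity, for $x\in\Phi(u)$,
\[
f(x,u,\theta_0)-V(u,\theta_0)\ge\tfrac12\rho^{\kappa-2}\|x-\xi(u)\|^2\ge\tfrac12(3\sqrt N)^{2-\kappa}\|x-\xi(u)\|^\kappa .
\]
So \textbf{GC} holds with $\mu=\frac12(3\sqrt N)^{2-\kappa}$.

The observation is $y=(y^a,b_0(u))$, where the entries of $y^a$ are independent signs, independent of $u$, with $\E y^a=\delta z_0$. Thus \textbf{WS} holds and $\sigma^2\le N$. A \emph{simulated} sample is one in which all these signs are replaced by fair ones. Each of the $nN$ signs contributes at most $\delta^2$ to the Kullback--Leibler divergence. By Pinsker's inequality, the true and simulated samples are within total variation distance
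\begin{equation}\label{eq:tv}
\sqrt{nN\delta^2/2}\le1/10 .
\end{equation}

The instances below consist of polynomially many numbers, each with $O(K\log N)$ bits, and $R$ and $G$ are bounded by polynomials in $N$ that do not involve $K$. So $\Lambda\le N^h$ for large $N$, with $h$ independent of $K$. Choose $K$ with $2\kappa cK>hC+1/\kappa+c$. Then for large $N$, a fast procedure run on the true sample has expected prediction error at most
\begin{equation}\label{eq:small}
N^{hC}(400N)^{1/\kappa+c}\rho^{2+2\kappa c}\le\rho^2/40 .
\end{equation}

\emph{Part (a).} Take a 3-CNF formula in $N$ variables, with three literals per clause and no repeated clause. Represent the literals by $z_i$ and $-z_i$. Let $P$ be the set of $z\in[-1,1]^N$ such that the literals of each clause sum to at least $-1$. This polytope contains $0$ and every satisfying assignment in $\{-1,1\}^N$. Moreover,
\begin{equation}\label{eq:round}
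z\in P\ \text{ and }\ \big\||z|-\mathbf1\big\|^2<4/9\quad\Longrightarrow\quad\operatorname{sign}(z)\text{ satisfies the formula}.
\end{equation}
Indeed, all $|z_i|$ then exceed $1/3$, so the literals of a violated clause would sum to less than $-1$.

Let $\Theta=[-1,1]^N$, and let the forward problem over $(a,b)\in\R^N\times\R^N$ be
\[
\min\Big\{\frac\gamma2\big(\|a\|^2+\|b\|^2\big)-\Big(1+\frac{\delta^2}{\rho^2}\Big)\theta^\top a\ \Big|\ \frac a\delta\in P,\ \ \frac{|a_i|}\delta\le\frac{b_i}\rho\le1\ \text{ for }i\in[N]\Big\}.
\]
For $a=\delta z$ the best choice of $b$ is $\rho|z|$, and the objective becomes $\delta(1+\delta^2/\rho^2)(\frac12\|z\|^2-\theta^\top z)$. So the unique solution is $x(\theta)=(\delta z,\rho|z|)$ with $z=\Pi_P(\theta)$.

Suppose $z_0$ is a satisfying assignment, and take $\theta_0=z_0$. Then $\xi=(\delta z_0,\rho\mathbf1)$. If $\theta\in\Theta$ has $\Pi_P(\theta)=z_0$, then $(\theta-z_0)^\top(0-z_0)\le0$ because $0\in P$. This means $\theta^\top z_0\ge N$, so $\theta=z_0$. Hence \textbf{IC} holds.

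Since $b_0=\rho\mathbf1$, a simulated sample can be generated without knowing $z_0$. Run the estimator on it, compute $\hat z=\Pi_P(\hat\theta_n)$, and accept if $\operatorname{sign}(\hat z)$ satisfies the formula. This takes polynomial time and never accepts an unsatisfiable formula. For a satisfiable formula, $\cE(\hat\theta_n)\ge\rho^2\||\hat z|-\mathbf1\|^2$. On the true sample, \eqref{eq:small} and Markov's inequality show that $\cE(\hat\theta_n)<4\rho^2/9$ with probability at least $9/10$. By \eqref{eq:tv} and \eqref{eq:round}, we accept with probability at least $4/5$. So 3-SAT is in RP.

On any instance in $\cQ$ without inputs, \SAA{} minimizes $\|\bar y-x(\theta)\|$, where $\bar y$ is the sample mean. Its solution therefore satisfies $\|x(\hat\theta_n)-\xi\|\le2\|\bar y-\xi\|$, and $\E\|\bar y-\xi\|^2=\sigma^2/n$.

\emph{Part (b).} Let $F(z,u)$ be a formula with key $z\in\{0,1\}^N$ and input $u\in\{0,1\}^m$. We may assume that it consists of binary AND and OR gates applied to $\ell$ literals, with $\ell$ and $m$ polynomial in $N$. Replace OR by $\max\{s,t\}$, AND by $\max\{0,s+t-1\}$, and a negated variable $t$ by $1-t$. The resulting function $\bar F(z,u)$ agrees with $F$ at binary points and maps the unit cube into $[0,1]$. It is $\ell$-Lipschitz in $z$ for the norm $\|\cdot\|_1$. Both gates are convex, piecewise linear and nondecreasing, so the epigraph of $\bar F$ is described by linear inequalities with one auxiliary variable per gate.

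Let $\Theta=[-\ell-2,\ell+2]^N$, and let the forward problem over $(a,b)\in\R^N\times\R$ be
\[
\min\Big\{\frac\gamma2\big(\|a\|^2+b^2\big)-\theta^\top a\ \Big|\ a\in[0,\delta]^N,\ \ \rho\bar F(a/\delta,u)\le b\le2\rho\Big\}.
\]
For $a=\delta z$ the best choice of $b$ is $\rho\bar F(z,u)$, and the objective divided by $\delta$ becomes
\[
\frac{\delta^2}{2\rho^2}\|z\|^2+\frac12\bar F(z,u)^2-\theta^\top z .
\]
The sum of the first two terms is $(\ell+1)$-Lipschitz on the cube for $\|\cdot\|_1$. Given a key $z_0$, take $\theta_0=(\ell+2)(2z_0-\mathbf1)$. The last term then equals $(\ell+2)\|z-z_0\|_1$ plus a constant. So the minimizer is $z_0$ for every $u$, and $\xi(u)=(\delta z_0,\rho F(z_0,u))$.

Let $u$ be uniform. From $n$ examples $(u_i,F(z_0,u_i))$ we can generate a simulated sample. Run the predictor on it, and guess that $F(z_0,u)=1$ at a fresh input $u$ if the predicted $b$ is at least $\rho/2$. On the true sample, \eqref{eq:small} shows that the guess is wrong with probability at most $1/10$. By \eqref{eq:tv}, on the simulated sample it is wrong with probability at most $1/5$, for every key. A truly random function can be predicted with probability at most $1/2+n2^{-m}$. So $F$ is not pseudorandom.
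\end{proof}

For $\kappa=2$ we have $\gamma=1$, and the hard forward problem in part (a) is a Euclidean projection onto a polytope. Even there, the best uniform polynomial-time rate is $n^{-1/2}$, while least squares attains $n^{-1}$. This is compatible with Proposition~\ref{prop:fast}, because $\beta$ is at most of order $\delta$ on these instances.

\begin{remark}\label{rem:needed}
Unless $\mathrm{NP}=\mathrm{RP}$, each of \textbf{GC}, \textbf{A3} and \textbf{WS} is needed for a polynomial rate in polynomial time.

First, an estimator on $\cQ$ with a rate $n^{-\alpha}$, $\alpha>0$, whose prefactor is polynomial in the terms of $\Lambda$ other than $1/\mu$, would be fast for $\kappa>1/\alpha$. So strict convexity cannot replace \textbf{GC}.

Second, take $\Theta=P$ and the noiseless observation $y=\mathbf1$. Consider $\min\{\|x\|^2\mid|\theta_i|\le x_i\le2\}$, where $\theta$ enters the constraints, or $\min\{\sum_i(x_i-\theta_i^2)^2\mid x\in[0,1]^N\}$, where it enters the objective nonlinearly. If the formula is satisfiable, both models are well specified. In both, any $\theta$ with $\cE(\theta)<4/9$ yields a satisfying assignment by \eqref{eq:round}.

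Third, take the forward problem of part (a) with $\kappa=2$, $K=1$ and $N\ge9$, and the misspecified constant observation $y=(0,\rho\mathbf1)$. Then $Q(\theta)=\delta^2\|z\|^2+\rho^2\||z|-\mathbf1\|^2$ with $z=\Pi_P(\theta)$. For a satisfiable formula, $\min Q\le N\delta^2\le\rho^2/9$. Any $\theta$ with excess risk below $\rho^2/3$ then yields a satisfying assignment by \eqref{eq:round}.
\end{remark}

\section{Conclusion}

When the objective is affine in the parameters and the constraints are known, noisy inverse optimization can be solved consistently with one forward solve per observation. The resulting rate is minimax optimal over problems of unrestricted dimension, and its exponent is optimal among polynomial-time methods. The second statement is conditional on complexity assumptions, and it does not determine the best polynomial dependence on the dimension. Our upper bounds hold in expectation, and we have not tested the algorithm numerically.

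\appendix
\section{Omitted Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:lin}]
We use the lexicographic construction of Nesterov (2005). Fix $u$, $\theta$ and $x\in\cS(u,\theta)$, and put $\cC(\theta')=\partial_xf(x,u,\theta')$ for $\theta'\in\Theta$. These sets are nonempty, compact and convex. By \textbf{A3} and the sum rule for finite convex functions (Rockafellar 1970, Theorem~23.8),
\begin{equation}\label{eq:mink}
\cC(\alpha\theta'+(1-\alpha)\theta'')=\alpha\,\cC(\theta')+(1-\alpha)\,\cC(\theta'')\qquad\text{for }\alpha\in[0,1].
\end{equation}
Since $x$ is optimal, some $s\in\cC(\theta)$ satisfies the first part of \eqref{eq:lin} (Rockafellar 1970, Theorem~27.4).

Let $e=(e_1,\dots,e_k)$ be a list of vectors spanning $\R^d$. For a nonempty compact convex set $\cC$, let $\lex_e\cC$ be the point obtained by maximizing $e_1^\top z$ over $\cC$, then $e_2^\top z$ over the maximizers, and so on. The maximizers of a linear function over a Minkowski sum are the sums of the maximizers. So by \eqref{eq:mink}, the map $\theta'\mapsto\lex_e\cC(\theta')$ is affine on $\Theta$.

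Every point of $\cC$ is a convex combination of points of the form $\lex_e\cC$, by induction on $\dim\cC$. Indeed, if $\dim\cC\ge1$, the point lies between two points of the relative boundary. Each of these lies in a face of smaller dimension on which some $e_0^\top z$ is maximal, and we prepend $e_0$ to the lists used for that face.

Write $s$ as such a combination for $\cC(\theta)$. The same combination of the maps $\lex_e\cC(\cdot)$ is an affine selection of $\cC(\cdot)$ that equals $s$ at $\theta$. It has the form $s+J^\top(\theta'-\theta)$, where we let $J^\top$ vanish on the directions orthogonal to the affine hull of $\Theta$. This proves \eqref{eq:lin}.

All subgradients at feasible points have norm at most $L(u)=2\max\{|f(z,u,\theta')|:\|z\|\le M+1,\ \theta'\in\Theta\}$, which is continuous in $u$. The set $\Theta$ contains a ball of some radius $r>0$ in its affine hull, so $\|J\|\le L(u)/r$. Finally, consider the tuples $(u,\theta,x,s,J)$ with $x\in\Phi(u)$ that satisfy \eqref{eq:lin} and this bound. They form a Borel set whose sections over $(u,\theta)$ are nonempty and compact, so a Borel selection exists. Condition \eqref{eq:lin} itself implies $x\in\cS(u,\theta)$.
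\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ident}]
On the first half of the sample, compute the $\lfloor\sqrt n\rfloor$-nearest-neighbor regression estimate $\hat\xi$, breaking ties at random. For every distribution with $\E\|y\|^2<\infty$, it satisfies $\E\|\hat\xi(u)-\xi(u)\|^2\to0$ (Stone 1977). Let $\hat\theta_n$ minimize the average of $\dist(\hat\xi(u_i),\cS(u_i,\theta))$ over the second half.

Strict feasibility makes $\Phi(u,\cdot)$ continuous, so $\cS(u,\cdot)$ has a closed graph by Berge's theorem. The criterion is thus lower semicontinuous and the minimum is attained. Likewise $\ell(u,\theta)=\dist(\xi(u),\cS(u,\theta))$ is lower semicontinuous in $\theta$. It is bounded by $2M$, and its mean vanishes exactly on $\Theta_0$.

Uniformly in $\theta$, the criterion differs from the average of $\ell(u_i,\theta)$ by at most the average of $\|\hat\xi(u_i)-\xi(u_i)\|$, which tends to zero in probability. Since $\ell(u_i,\theta_0)=0$, the average of $\ell(u_i,\hat\theta_n)$ also tends to zero in probability. Wald's theorem (van der Vaart 2000, Theorem~5.14) states that, for a bounded lower semicontinuous loss on a compact set, such near-minimizers approach the set of population minimizers in probability. That set is $\Theta_0$.
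\end{proof}

\section*{References}
\small
\begin{list}{}{\setlength{\leftmargin}{2em}\setlength{\itemindent}{-2em}\setlength{\itemsep}{0pt}}
\item Aswani, A. 2019. Statistics with set-valued functions: Applications to inverse approximate optimization. \emph{Mathematical Programming} 174, 225--251.
\item Aswani, A., Z.-J. M. Shen, A. Siddiq. 2018. Inverse optimization with noisy data. \emph{Operations Research} 66(3), 870--892. arXiv:1507.03266.
\item B\"armann, A., S. Pokutta, O. Schneider. 2017. Emulating the expert: Inverse optimization through online learning. \emph{ICML}, 400--410.
\item Bertsimas, D., V. Gupta, I. C. Paschalidis. 2015. Data-driven estimation in equilibrium using inverse optimization. \emph{Mathematical Programming} 153(2), 595--633.
\item Blanc, G., C. Koch, C. Strassle, L.-Y. Tan. 2025. Computational-statistical tradeoffs from NP-hardness. \emph{FOCS}.
\item Chan, T. C. Y., R. Mahmood, I. Y. Zhu. 2025. Inverse optimization: Theory and applications. \emph{Operations Research}. arXiv:2109.03920.
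\item Chen, V. X., F. K{\i}l{\i}n\c{c}-Karzan. 2021. Online convex optimization perspective for learning from dynamically revealed preferences. arXiv:2008.10460.
\item Decatur, S. E., O. Goldreich, D. Ron. 1999. Computational sample complexity. \emph{SIAM Journal on Computing} 29(3), 854--879.
\item Diakonikolas, I., J. Diakonikolas, D. M. Kane, P. Wang, N. Zarifis. 2023. Information-computation tradeoffs for learning margin halfspaces with random classification noise. arXiv:2306.16352.
\item Dong, C., Y. Chen, B. Zeng. 2018. Generalized inverse optimization through online learning. arXiv:1810.01920.
\item Duchi, J., E. Hazan, Y. Singer. 2011. Adaptive subgradient methods for online learning and stochastic optimization. \emph{Journal of Machine Learning Research} 12, 2121--2159.
\item Fatemi, P., H. Maskan, S. Sra, P. Mohajerin Esfahani. 2026. Tight generalization bounds for noiseless inverse optimization. arXiv:2605.08866.
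\item Gupta, A., G. Guruganesh, H. Lin, V. Mirrokni, R. Paes Leme, D. P. Woodruff. 2026. Optimal and efficient online inverse optimization. arXiv:2610.08735.
\item Juditsky, A. B., A. S. Nemirovski. 2019. Signal recovery by stochastic optimization. \emph{Automation and Remote Control} 80, 1878--1893.
\item Kakade, S. M., A. T. Kalai, V. Kanade, O. Shamir. 2011. Efficient learning of generalized linear and single index models with isotonic regression. \emph{NeurIPS}.
\item Kearns, M., L. Valiant. 1994. Cryptographic limitations on learning Boolean formulae and finite automata. \emph{Journal of the ACM} 41(1), 67--95.
\item Kechris, A. S. 1995. \emph{Classical Descriptive Set Theory}. Springer.
\item Keshavarz, A., Y. Wang, S. Boyd. 2011. Imputing a convex objective function. \emph{IEEE International Symposium on Intelligent Control}, 613--619.
\item Kozlov, M. K., S. P. Tarasov, L. G. Khachiyan. 1980. The polynomial solvability of convex quadratic programming. \emph{USSR Computational Mathematics and Mathematical Physics} 20(5), 223--228.
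\item Landau, I. D. 1976. Unbiased recursive identification using model reference adaptive techniques. \emph{IEEE Transactions on Automatic Control} 21(2), 194--202.
\item Laskowski, M. C. 1992. Vapnik--Chervonenkis classes of definable sets. \emph{Journal of the London Mathematical Society} 45, 377--384.
\item Li, Z., Y. Wu, J. Chen, X. Mao. 2025. A Fenchel--Young loss approach to data-driven inverse optimization. arXiv:2502.16120.
\item McMahan, H. B., M. Streeter. 2010. Adaptive bound optimization for online convex optimization. \emph{COLT}.
\item Mohajerin Esfahani, P., S. Shafieezadeh-Abadeh, G. A. Hanasusanto, D. Kuhn. 2018. Data-driven inverse optimization with imperfect information. \emph{Mathematical Programming} 167, 191--234.
\item Naor, M., O. Reingold. 2004. Number-theoretic constructions of efficient pseudo-random functions. \emph{Journal of the ACM} 51(2), 231--262.
\item Nesterov, Y. 2005. Lexicographic differentiation of nonsmooth functions. \emph{Mathematical Programming} 104, 669--700.
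\item Nguyen, H. D., J. Westerhout, X. Guo. 2026. On rates of convergence for sample average approximations without smoothness. arXiv:2604.25153.
\item Rockafellar, R. T. 1970. \emph{Convex Analysis}. Princeton University Press.
\item Sakaue, S. 2026. Minimax-optimal small-loss regret in online convex optimization and applications to contextual search and online inverse optimization. arXiv:2611.27572.
\item Stone, C. J. 1977. Consistent nonparametric regression. \emph{Annals of Statistics} 5(4), 595--620.
\item Tsybakov, A. B. 2009. \emph{Introduction to Nonparametric Estimation}. Springer.
\item van der Vaart, A. W. 2000. \emph{Asymptotic Statistics}. Cambridge University Press.
\item Zhang, Y., M. J. Wainwright, M. I. Jordan. 2014. Lower bounds on the performance of polynomial-time algorithms for sparse linear regression. arXiv:1402.1918.
\end{list}

\end{document}
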